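\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\hyp}{\mathbb{H}^3}
\DeclareMathOperator{\dist}{dist}

\title[Displacements in two-generator free Kleinian groups]
{Displacements in two-generator free Kleinian groups:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending the $\log 3$ theorem of Culler and Shalen, Y\"uce proved that one of
$\xi$, $\eta$, $\xi\eta$ displaces any given point of $\hyp$ by at least
$\log\sqrt{5+3\sqrt2}$, whenever $\langle\xi,\eta\rangle$ is a non-abelian,
torsion-free Kleinian group with no parabolics and non-compact quotient. His proof
uses Patterson--Sullivan measures, tameness, a deformation argument and a minimax
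problem in eight variables.

This paper gives a short proof that needs none of these and yields the larger bound
$\log\sqrt{10}$. It uses the freeness of the group, one differentiation under an
integral sign, and the centroid of a triangle.
\end{abstract}

\maketitle

\section{Introduction}

A lower bound for displacements in free Kleinian groups can be turned into a lower
bound for the volume of a hyperbolic $3$--manifold whose fundamental group has enough
free subgroups. This program was begun by Culler and Shalen \cite{CS} and continued by
Anderson, Canary, Culler and Shalen \cite{ACCS}. Its starting point is the $\log 3$
theorem of \cite{CS}. In view of the tameness theorem \cite{Agol,CG}, it reads:

\smallskip
\emph{If two non-commuting isometries $\xi$, $\eta$ of $\hyp$ generate a discrete,
torsion-free group without parabolics which is not co-compact, then each point of
$\hyp$ is displaced at least $\log 3$ by $\xi$ or by $\eta$.}
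\smallskip

Y\"uce \cite[Theorem 5.1]{Y} showed that the bound $\log 3=\frac12\log 9$ rises to
$\frac12\log(5+3\sqrt2)$ when $\xi\eta$ is admitted as a third isometry. We prove his
theorem, with a better constant, by an elementary argument.

\medskip
\noindent\textbf{Main Result.}
\emph{Under the hypotheses of the $\log 3$ theorem, every $z_0\in\hyp$ satisfies}
\[
\exp\Big(2\max_{\gamma\in\{\xi,\eta,\xi\eta\}}\dist(z_0,\gamma\cdot z_0)\Big)
>10>5+3\sqrt2 .
\]

This is Theorem \ref{main} below. As in \cite{Y}, isometries are understood to
preserve orientation. The proof quotes one result, which is also the first step in
\cite{Y}. It is purely qualitative.

\begin{proposition}[{\cite[Proposition 9.2]{CS}}]\label{free}
If non-commuting isometries $\xi$, $\eta$ of $\hyp$ generate a discrete, torsion-free
group $\Gamma$ without parabolics which is not co-compact, then $\Gamma$ is free of
rank $2$, and hence free on $\xi$ and $\eta$.
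\end{proposition}

\subsection{Decompositions at infinity and the earlier proofs}

Culler and Shalen sort the reduced words of $\Gamma=\langle\xi,\eta\rangle$ by their
first letters and split a Patterson--Sullivan measure on the sphere at infinity
accordingly. For geometrically infinite $\Gamma$ they use tameness to identify this
measure with the area measure, and the masses of the pieces then bound the
displacements. Geometrically finite groups are reached by deforming to the boundary of
Schottky space, where geometrically infinite groups without parabolics are dense.

The proof in \cite{Y} keeps these steps and uses a finer decomposition with eight
pieces. Most of that paper is spent minimizing the maximum of eight rational functions
on a $7$--simplex. The sequel \cite{Y2} handles the corresponding minimax problems for
symmetric sets of words by convexity, with the same analytic and deformation-theoretic
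input.

There is a short argument of a different kind, due to Balacheff and Merlin \cite{BM},
who generalize an inequality of Hou \cite{Hou}. By counting orbit points they show
that $\xi$ or $\eta$ has displacement at least $(\log 3)/\delta$, where $\delta$ is the
critical exponent of $\Gamma$. Since $\delta$ can equal $2$, this gives neither the
$\log 3$ theorem nor Y\"uce's.

\subsection{A decomposition of $\hyp$ and the plan of the proof}

We keep the first-letter decomposition of \cite{CS}, and the idea of comparing
measures based at different points. But we decompose $\hyp$ itself, into unions of
translates of a fundamental domain, and we weigh the pieces with the measures
$e^{-s\dist(x,y)}\,dy$. These do not depend on $\Gamma$. So there is no measure to
identify, and geometric finiteness plays no role. Such measures, and the practice of
differentiating them in $x$, come from Gromov's smoothing technique
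\cite[\S\S2.4--2.5]{Gr}; see also Besson, Courtois and Gallot \cite{BCG}.

The displacements of $z_0$ under $\xi$, $\eta$ and $\xi\eta$ are the side lengths of
the triangle with vertices $z_0$, $\xi^{-1}\cdot z_0$ and $\eta\cdot z_0$, as noted in
\cite[\S5]{Y}. We compare the measures at the three vertices with the measure at a
fourth point, which need not lie in the orbit. This removes the minimax problem.

Section \ref{S2} shows that the mass of a set is a Lipschitz function of the base
point. Section \ref{S3} produces three disjoint sets whose masses, each seen from its
own vertex, add up to $2$. Section \ref{S4} deduces that the distances from any point
to the vertices add up to at least $2$. Section \ref{S5} applies this to the centroid.
A closing remark, not needed for the Main Result, improves the constant again and
recovers the $\log 3$ theorem and its generalization in \cite{ACCS}.

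\section{A family of measures on $\hyp$}\label{S2}

Fix $s>2$ and write $dy$ for hyperbolic volume. Polar coordinates about $x\in\hyp$
show that
\[
c=\int_{\hyp}e^{-s\dist(x,y)}\,dy=4\pi\int_0^\infty e^{-sr}\sinh^2 r\,dr
\]
is finite and independent of $x$. Thus
\[
\mu_x(E)=\frac1c\int_E e^{-s\dist(x,y)}\,dy
\]
defines a Borel probability measure on $\hyp$, and
$\mu_{\gamma\cdot x}(\gamma E)=\mu_x(E)$ for every isometry $\gamma$.

\begin{lemma}\label{lip}
For every Borel set $E\subset\hyp$ and all $x,x'\in\hyp$,
\[
\mu_{x'}(E)-\mu_x(E)\le\frac s4\,\dist(x,x').
\]
\end{lemma}

\begin{proof}
Let $t\mapsto x_t$ be a unit speed geodesic running from $x_0=x$ through $x'$, and put
$u(t)=\mu_{x_t}(E)$. For $y$ off this geodesic, which is a null set, let $\theta_t(y)$
be the angle at $x_t$ between the velocity vector and the segment from $x_t$ to $y$.
Then $\frac{d}{dt}\dist(x_t,y)=-\cos\theta_t(y)$. For $|t|\le T$, the $t$--derivative
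of $e^{-s\dist(x_t,y)}$ is bounded in absolute value by the integrable function
$se^{sT}e^{-s\dist(x,y)}$. So we may differentiate under the integral sign:
\begin{equation}\label{deriv}
u'(t)=s\int_E\cos\theta_t\,d\mu_{x_t}.
\end{equation}
The measure $\mu_{x_t}$ is invariant under rotations about $x_t$. Hence $\theta_t$ is
distributed like the polar angle on the round $2$--sphere, with density
$\frac12\sin\theta$ on $[0,\pi]$. The integral in \eqref{deriv} is largest when $E$ is
the set where $\cos\theta_t>0$, so
\[
u'(t)\le s\int_0^{\pi/2}\cos\theta\cdot\tfrac12\sin\theta\,d\theta=\frac s4 .
\]
The lemma follows from the mean value theorem.
\end{proof}

\section{Decomposition of $\hyp$ by initial letters}\label{S3}

In this section and the next, $\Gamma$ is a discrete group of isometries of $\hyp$
which is free on $\xi$ and $\eta$. We fix $z_0\in\hyp$ and put
\[
P_0=z_0,\qquad P_1=\xi^{-1}\cdot z_0,\qquad P_2=\eta\cdot z_0 .
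\]

\begin{lemma}\label{three}
There are disjoint Borel sets $E_0,E_1,E_2\subset\hyp$ with
$\sum_{i=0}^2\mu_{P_i}(E_i)=2$.
\end{lemma}

\begin{proof}
As $\Gamma$ is discrete and torsion-free, $\hyp\to\hyp/\Gamma$ is a covering map with
$\Gamma$ acting freely. Partition $\hyp/\Gamma$ into countably many Borel sets, each
inside an evenly covered ball, and choose one lift of each. The union $D$ of these
lifts is a Borel set whose translates $\gamma D$, $\gamma\in\Gamma$, partition $\hyp$.

For a letter $\psi\in\{\xi,\xi^{-1},\eta,\eta^{-1}\}$, let $J_\psi$ be the set of
reduced words beginning with $\psi$, and let $V_\psi=\bigcup_{\gamma\in J_\psi}\gamma D$.
The four sets $V_\psi$ are disjoint. Cancelling the first letter shows that
$\psi J_{\psi^{-1}}=\Gamma-J_\psi$. Therefore $\psi V_{\psi^{-1}}=\hyp-V_\psi$, and so
\begin{equation}\label{para}
\mu_{\psi\cdot z_0}(V_\psi)=1-\mu_{z_0}(V_{\psi^{-1}}).
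\end{equation}
Take $E_0=V_\xi\cup V_{\eta^{-1}}$, $E_1=V_{\xi^{-1}}$ and $E_2=V_\eta$. By
\eqref{para}, the three masses $\mu_{P_i}(E_i)$ are
\[
\mu_{z_0}(V_\xi)+\mu_{z_0}(V_{\eta^{-1}}),\qquad
1-\mu_{z_0}(V_\xi),\qquad
1-\mu_{z_0}(V_{\eta^{-1}}),
\]
and their sum is $2$.
\end{proof}

\section{Lower bound for the sum of the distances to $P_0$, $P_1$ and $P_2$}\label{S4}

\begin{proposition}\label{tripod}
Every $x\in\hyp$ satisfies $\sum_{i=0}^2\dist(x,P_i)\ge2$.
\end{proposition}

\begin{proof}
The sets $E_i$ of Lemma \ref{three} are disjoint, so $\sum_i\mu_x(E_i)\le1$. Lemmas
\ref{three} and \ref{lip} give
\[
1\le\sum_{i=0}^2\big(\mu_{P_i}(E_i)-\mu_x(E_i)\big)
\le\frac s4\sum_{i=0}^2\dist(x,P_i).
\]
This holds for every $s>2$. Let $s\to2$.
\end{proof}

\section{Proof of the Main Theorem}\label{S5}

\begin{theorem}\label{main}
Assume that the group generated by two non-commuting isometries $\xi$, $\eta$ of $\hyp$
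is discrete, torsion-free, without parabolics and not co-compact. For $z_0\in\hyp$ put
\[
L=\max\{\dist(z_0,\xi\cdot z_0),\ \dist(z_0,\eta\cdot z_0),\
\dist(z_0,\xi\eta\cdot z_0)\}.
\]
Then $e^{2L}>10>5+3\sqrt2$.
\end{theorem}

\begin{proof}
By Proposition \ref{free} the group is free on $\xi$ and $\eta$, so Proposition
\ref{tripod} applies. The distances $\dist(P_0,P_1)$, $\dist(P_0,P_2)$ and
$\dist(P_1,P_2)$ equal the displacements of $z_0$ under $\xi$, $\eta$ and $\xi\eta$,
respectively. Each is therefore at most $L$.

Use the hyperboloid model, with Lorentz form $B$ of signature $(+,-,-,-)$, so that
$B(p,q)=\cosh\dist(p,q)$ for $p,q\in\hyp$. The vector $S=P_0+P_1+P_2$ is timelike and
future-pointing. Its length $N=\sqrt{B(S,S)}$ satisfies
\begin{equation}\label{upper}
N^2=3+2\sum_{i<j}\cosh\dist(P_i,P_j)\le3+6\cosh L .
\end{equation}
The centroid $x=S/N$ lies in $\hyp$. Put $r_i=\dist(x,P_i)$. From
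$\cosh r\ge1+r^2/2$, the Cauchy--Schwarz inequality and Proposition \ref{tripod} we get
\[
N=B(x,S)=\sum_i\cosh r_i\ge3+\frac12\sum_i r_i^2
\ge3+\frac16\Big(\sum_i r_i\Big)^2\ge\frac{11}3 .
\]
Now \eqref{upper} gives $\cosh L\ge47/27$. Hence
\[
\cosh^2L\ge\frac{2209}{729}>3.03>\frac{121}{40}=\cosh^2\big(\tfrac12\log10\big),
\]
so $e^{2L}>10$. Finally $10>5+3\sqrt2$, because $25>18$.
\end{proof}

\subsection{On the constant, and on the $\log 3$ theorem}

The proof of the Main Result is complete. We record what a closer look at
\eqref{deriv} gives. The distribution of $\theta_t$ found above says that
$\cos\theta_t$ is uniform on $[-1,1]$. So, with $u=u(t)$ and $a=1-2u$,
\[
\frac{u'}s\le au+\int_{\hyp}\max(\cos\theta_t-a,0)\,d\mu_{x_t}
=au+\frac{(1-a)^2}4=u(1-u).
\]
This is an infinitesimal counterpart of \cite[Lemma 5.5]{CS}. If $E$ or its complement
is null, then $u$ is constant. Otherwise $0<u<1$, and on writing
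$u=\frac12(1+\tanh v)$ the inequality becomes $v'\le s/2$. For $h\ge0$ we have
\[
\tanh(v+h)-\tanh v=\frac{2\sinh h}{\cosh h+\cosh(2v+h)}\le2\tanh\frac h2 .
\]
In both cases, then, Lemma \ref{lip} improves to
\begin{equation}\label{sharp}
\mu_{x'}(E)-\mu_x(E)\le\tanh\Big(\frac s4\dist(x,x')\Big).
\end{equation}

With \eqref{sharp}, the proof of Proposition \ref{tripod} gives
$\sum_i\tanh(r_i/2)\ge1$. Since $\cosh r=(1+\tau^2)/(1-\tau^2)$ is an increasing convex
function of $\tau=\tanh(r/2)\in[0,1)$, it follows that $N\ge15/4$. By \eqref{upper},
$\cosh L\ge59/32$, and so $e^{2L}>11.5$ in Theorem \ref{main}.

Next let $\Gamma$ be any discrete group which is free on $\xi_1,\dots,\xi_k$, and put
$d_j=\dist(z_0,\xi_j\cdot z_0)$. The construction of Section \ref{S3} gives $2k$
disjoint sets $V_\psi$ satisfying \eqref{para}. By \eqref{sharp},
\[
\tanh(sd_j/4)\ge\mu_{\xi_j\cdot z_0}(V_{\xi_j})-\mu_{z_0}(V_{\xi_j})
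=1-\mu_{z_0}\big(V_{\xi_j}\cup V_{\xi_j^{-1}}\big).
\]
Summing over $j$ and letting $s\to2$ yields $\sum_j\tanh(d_j/2)\ge k-1$, that is,
\[
\sum_{j=1}^k\frac1{1+e^{d_j}}\le\frac12 .
\]
This is the $\log(2k-1)$ theorem of \cite{ACCS}. The case $k=2$, together with
Proposition \ref{free}, gives the $\log 3$ theorem.

\end{document}
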